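# A short proof of the weak limits of heavy-tailed QQ and mean excess plots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Ghosh studied the weak limits, as random closed sets, of the quantile–quantile (QQ) and mean excess plots of a heavy-tailed sample. We prove all their limit theorems from Donsker's theorem for a random walk, Potter's bounds and Chebyshev's inequality. The proof also corrects their Gaussian limit for the mean excess plot and settles the case ξ = 1/2, which they left open.

## 1. Known results and what is new

Das and Resnick [5] and Ghosh and Resnick [6] proved consistency of the two plots. Das and Ghosh [3, Theorems 3.3, 4.3, 4.6, 4.9] treated their fluctuations. Their proofs use:

- the functional central limit theorem for the tail empirical measure, Vervaat's lemma and the functional delta method;
- limit theorems of Csörgő, Horváth and Mason for extreme and trimmed sums;
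- an asymptotic independence theorem of Rossberg and of Csörgő and Mason;
- Theorem 3.4 of [6], which rests on [2].

The sequel [4] uses the same empirical-process method. The Gaussian cases can also be approached through the weighted Brownian approximation of the tail quantile process [7, Theorem 2.4.8]. That route assumes second-order regular variation and puts the difficulty into the approximation theorem. I know of no other proof under the hypotheses of [3].

**What is new.** The proof below uses none of these results. The QQ plot is an explicit function of one random walk, up to a negligible error. The mean excess plot involves just one further quantity, an ordinary sum of independent variables. One variance bound controls this sum in both the Gaussian and the stable regime. The regime depends on whether $\int s^{-2\xi}ds$ converges at $0$ or at $\infty$.

We add no hypotheses, allow ties, and drop one hypothesis in each of the cases $\xi>1$ and $\xi=1$. Three formulas in [3] need correction, and we prove the corrected versions. The changes are listed after the theorem.

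The ingredients are classical. Obtaining the Brownian bridge from exponential partial sums is in Breiman [1]. Obtaining stable limits from the same sums is the idea of LePage, Woodroofe and Zinn [8].

## 2. The theorem

Let $X_{(1)}\ge\dots\ge X_{(n)}$ be an ordered i.i.d. sample from $F$, where $\bar F=1-F$ is regularly varying with index $-1/\xi<0$. Let $k\to\infty$ with $k/n\to0$. Put
$$q(s)=F^{\leftarrow}(1-s/n),\qquad a=q(k),\qquad b=q(1).$$
In [3], $a$ and $b$ are called $b(n/k)$ and $b(n)$. The empirical mean excess over $X_{(i)}$ is
$$M_i=\frac1{N_i}\sum_{j\le i}(X_{(j)}-X_{(i)}),\qquad N_i=\#\{j:X_{(j)}>X_{(i)}\}.$$

The hypotheses, from Assumptions 3.2, 4.2 and 4.5 of [3], are:

- **(H1)** $\sqrt k\,\big(\frac nk\bar F(at^{-\xi})-t\big)\to0$ locally uniformly in $t\in(0,\infty)$.
- **(H2)** $\sqrt k\int_1^\infty\big|\frac nk\bar F(ax)-x^{-1/\xi}\big|\,dx\to0$.
- **(H3)** $\int_0^{ku}q-ka\,u^{1-\xi}/(1-\xi)=o(b)$ for every $u\in(0,1)$.

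Let $B$ be a Brownian bridge, and put
$$Z(t)=\xi t^{-1-\xi}B(t),\qquad \mu(t)=\frac{\xi}{1-\xi}t^{-\xi}\quad(\text{for }\xi<1).$$
For $\xi>1/2$, let $S$ be a stable variable of index $\alpha=1/\xi$, independent of $B$, with
$$\log Ee^{\mathrm iuS}=\begin{cases}-\Gamma(1-\alpha)\cos\frac{\pi\alpha}2\,|u|^\alpha\big(1-\mathrm i\operatorname{sgn}(u)\tan\frac{\pi\alpha}2\big),&\xi\ne1,\\[2pt] -\frac\pi2|u|-\mathrm iu\log|u|+\mathrm iu\int_0^\infty\big(\frac{\sin x}{x^2}-\frac1{x(1+x)}\big)dx,&\xi=1.\end{cases}\tag{1}$$

In formulas indexed by $i$, we always write $t=i/k$.

**Theorem.** Assume (H1). The following limits hold in distribution, for the Fell topology on closed subsets of $\mathbb R^2$.

**QQ plot.** For every $\xi>0$,
$$\Big\{\Big(-\log t,\ -\xi\log t+\sqrt k\Big(\log\frac{X_{(i)}}{X_{(k)}}+\xi\log t\Big)\Big):1\le i\le k\Big\}$$
$$\Rightarrow\ \big\{\big(-\log t,\ -\xi\log t+\xi B(t)/t\big):0<t\le1\big\}.$$

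**Mean excess plot.** Put
$$U_i=t^{-\xi}+\sqrt k\,\big(X_{(i)}/X_{(k)}-t^{-\xi}\big),\qquad U(t)=t^{-\xi}+Z(t),$$
and define the ordinates as follows.

| Case | Assumptions | $V_i$ | $V(t)$ |
|---|---|---|---|
| (a) | $\xi<\frac12$, (H2) | $\mu(t)+\sqrt k\,\big(M_i/X_{(k)}-\mu(t)\big)$ | $\mu(t)+\frac1t\int_0^tZ-Z(t)$ |
| (b) | $\frac12<\xi<1$, (H3) | $\mu(t)+\frac{ka}b\big(M_i/X_{(k)}-\mu(t)\big)$ | $\mu(t)+S/t$ |
| (c) | $\xi>1$ | $kM_i/b$ | $S/t$ |
| (d) | $\xi=1$, (H2) | $M_i/a-\frac1{tb}\int_1^kq$ | $(S-1+\log t)/t$ |

In cases (a) and (b), for every $\varepsilon\in(0,1)$,
$$\{(U_i,V_i):\varepsilon k\le i\le k\}\Rightarrow\{(U(t),V(t)):\varepsilon\le t\le1\}.$$
In cases (c) and (d),
$$\{(U_i,V_i):2\le i\le k\}\Rightarrow\{(U(t),V(t)):0<t\le1\}.$$

**Corrections to [3].** The plots are exactly those of [3], and so is the QQ limit. The other limits differ as follows.

1. Theorem 4.3 omits the term $-Z(t)$ in (a). Section 4.1 shows that the statement is false without it.
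2. Theorem 4.6 has $\Gamma(2-\alpha)/(1-\xi)$ in place of $\Gamma(1-\alpha)$. The printed characteristic function then has modulus greater than one.
3. Theorem 4.9 has our ordinates, with $t$ replaced by $1/t$. Its abscissa evaluates $B$ outside $[0,1]$ and should be $U(1/t)$.

## 3. Proof

### 3.1 Conventions and tools

Limits of processes, and the symbols $o_P$ and $O_P$, are uniform in $t\in[\varepsilon,1]$ for each fixed $\varepsilon>0$. All limit processes are continuous, so rounding $t$ to $\lceil kt\rceil/k$ is harmless. We use two textbook facts repeatedly.

*Truncation* [9, Theorem 3.2]. Suppose that $A_{n,\delta}\Rightarrow A_\delta$ for each $\delta$, that $A_\delta\Rightarrow A$, and that
$$\lim_\delta\limsup_nP\big(d(A_{n,\delta},A_n)>\eta\big)=0\quad\text{for all }\eta>0.$$
Then $A_n\Rightarrow A$.

*Regular variation and Potter's bounds* [7, Appendix B]. For $m=1$ or $m=k$, we have $q(ms)/q(m)\to s^{-\xi}$ locally uniformly. For each $\gamma>0$ and large $n$, this ratio is at most $2s^{-\xi}\max(s^\gamma,s^{-\gamma})$ whenever $0<ms\le k$. This justifies dominated convergence in the integrals below. It also gives $a\sqrt k=o(b)$ for $\xi>1/2$, and $ak=o(b)$ for $\xi>1$.

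**Lemma (from curves to sets).** Let $p_{n,i}$ be random points of $\mathbb R^2$ with $p_{n,\lceil kt\rceil}\Rightarrow p(t)$ as processes, where $p$ is continuous on $(0,1]$. Then $\{p_{n,i}:\varepsilon k\le i\le k\}\Rightarrow p([\varepsilon,1])$. The untruncated sets converge to $p((0,1])$ if, almost surely,
$$\lim_{t\downarrow0}|p(t)|=\infty,\qquad \lim_{\varepsilon\downarrow0}\liminf_n\min_{i<\varepsilon k}|p_{n,i}|=\infty.\tag{2}$$

*Proof.* The Fell topology is metrized by adjoining $\infty$ to each set and taking the Hausdorff distance on the Riemann sphere. In this metric the closed range of a curve is a Lipschitz function of the curve, for the uniform norm. This proves the first claim. Deleting points of norm greater than $R$ moves a set by at most $2/R$, so truncation proves the second. ∎

### 3.2 The QQ plot

Let $G_j=E_1+\dots+E_j$, where the $E_j$ are independent standard exponentials. The points $s_j=nG_j/G_{n+1}$, $j\le n$, form an ordered uniform sample from $(0,n)$. We may therefore take
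$$X_{(j)}=q(s_j),\qquad\text{and we write}\quad Y(s)=X_{(\lceil s\rceil)}.$$
Almost surely, $X_{(k)}\to\infty$ and $X_{(j)}/b\to G_j^{-\xi}$ for fixed $j$. In particular, all the plots are well defined for large $n$.

We first invert (H1), using the equivalence $q(s)\le x\iff n\bar F(x)\le s$. Fix $\eta>0$ and put $h=\eta/\sqrt k$. For $t$ in a compact subset of $(0,\infty)$ and large $n$, (H1) gives $(t+h)^{-\xi}<q(kt)/a\le(t-h)^{-\xi}$. Hence
$$q(kt)/a=t^{-\xi}+o(k^{-1/2})\quad\text{locally uniformly.}\tag{3}$$

By Donsker's theorem, $W_n(t)=(kt-G_{\lceil kt\rceil})/\sqrt k$ converges to Brownian motion. Thus
$$B_n(t):=\sqrt k\Big(t-\frac{G_{\lceil kt\rceil}}{G_k}\Big)=\frac k{G_k}\big(W_n(t)-tW_n(1)\big)\Rightarrow B(t).$$
Also $s_{\lceil kt\rceil}/k=t+O_P(k^{-1/2})$. Substituting these points in (3) gives
$$\frac{Y(kt)}a=t^{-\xi}+O_P(k^{-1/2}),\qquad \frac{Y(kt)}{X_{(k)}}=\Big(t-\frac{B_n(t)}{\sqrt k}\Big)^{-\xi}+o_P(k^{-1/2}).\tag{4}$$
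Taking logarithms,
$$\sqrt k\Big(\log\frac{X_{(i)}}{X_{(k)}}+\xi\log t\Big)=\frac{\xi B_n(t)}t+o_P(1).$$
The abscissa $-\log t$ ensures (2), so the Lemma proves the QQ limit. ∎

### 3.3 Reducing the mean excess plot to one sum

Taylor's formula in (4) also gives
$$Z_n(t):=\sqrt k\Big(\frac{Y(kt)}{X_{(k)}}-t^{-\xi}\Big)=\xi t^{-1-\xi}B_n(t)+o_P(1)\Rightarrow Z(t).\tag{5}$$
This handles the abscissa $U_i$ in every case.

It handles ties as well. With $h=\eta/\sqrt k$, continuity of $Z$ gives
$$\sqrt k\,\frac{Y(k(t-h))-Y(kt)}{X_{(k)}}=\eta\xi t^{-1-\xi}+o_P(1).$$
With probability tending to one this is positive throughout $[\varepsilon,1]$, and then $N_i\ge i-\eta\sqrt k$. Hence
$$N_i/i=1+o_P(k^{-1/2}).\tag{6}$$

For an interval $I\subset(0,k]$ on which $q$ is integrable, and for $0<m\le k$, put
$$\Delta(I)=\sum_{s_j\in I}q(s_j)-\int_Iq,\qquad K_m=\#\{j:s_j\le m\}.$$
The order of the uniform sample plays no role here. So $\Delta(I)$ and $K_m-m$ are sums of $n$ centred i.i.d. variables, and
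$$E\,\Delta(I)^2\le\int_Iq^2,\qquad E(K_m-m)^2\le m.\tag{7}$$
For $s$ strictly between $K_m$ and $m$, monotonicity puts $Y(s)$ between $Y(m)$ and $q(m)$. Thus, for some $\theta_m$ between these two values,
$$\int_0^mY=\sum_{s_j\le m}q(s_j)+(m-K_m)\theta_m.\tag{8}$$

Now let $\xi<1$. Since $N_iM_i=\int_0^iY-iY(i)$, we have the identity
$$\sqrt k\Big(\frac{N_i}i\,\frac{M_i}{X_{(k)}}-\mu(t)\Big)=\frac1t\int_0^tZ_n-Z_n(t).\tag{9}$$
Only the integral near zero is not covered by (5). For fixed $\delta\in(0,1)$ and $m=\delta k$, (8) gives
$$\begin{aligned}\frac{X_{(k)}}a\int_0^\delta Z_n={}&\frac{\Delta(0,m]}{a\sqrt k}+\frac{m-K_m}{\sqrt k}\,\frac{\theta_m}a\\&+\sqrt k\int_0^\delta\Big(\frac{q(kt)}a-t^{-\xi}\Big)dt+\sqrt k\Big(1-\frac{X_{(k)}}a\Big)\frac{\delta^{1-\xi}}{1-\xi}.\end{aligned}\tag{10}$$
By (3) and (4), $\theta_m/a\to\delta^{-\xi}$ in probability and $\sqrt k(1-X_{(k)}/a)=O_P(1)$.

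Finally, for any $\xi>0$, (H2) says that
$$\int_0^1\Big|\frac{q(kt)}a-t^{-\xi}\Big|\,dt=o(k^{-1/2}).\tag{11}$$
Indeed, this integral and the one in (H2) measure the area between the same two monotone graphs.

### 3.4 Case (a)

Consider the four terms on the right of (10).

- By (7), the first has second moment at most $\int_0^\delta(q(kt)/a)^2dt$, which tends to $\delta^{1-2\xi}/(1-2\xi)$.
- The second is $o_P(1)$ plus a variable with second moment at most $\delta^{1-2\xi}$.
- The third tends to zero by (11).
- The fourth is $\delta^{1-\xi}$ times a tight sequence that does not depend on $\delta$.

By Chebyshev's inequality, $\int_0^\delta Z_n$ is negligible in probability as $n\to\infty$ and then $\delta\to0$. Also $\int_0^1|Z|<\infty$ almost surely, because $E|Z(t)|\le\xi t^{-1/2-\xi}$. Truncation and (5) now give
$$\Big(Z_n(t),\int_0^tZ_n\Big)\Rightarrow\Big(Z(t),\int_0^tZ\Big).$$
Equations (9) and (6) and the Lemma prove (a). ∎

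### 3.5 Cases (b) and (c)

Let $\xi>1/2$. Put $c(L)=L^{1-\xi}/(1-\xi)$, or $c(L)=\log L$ if $\xi=1$, and set
$$S_L=\sum_{G_j\le L}G_j^{-\xi}-c(L),\qquad L\ge1.$$
The $G_j$ form a unit Poisson process. So $S_L-S_1$ is a martingale with variance at most $\int_1^\infty s^{-2\xi}ds$, and $S_L$ converges almost surely to a limit $S$. The Poisson exponential formula gives
$$\log Ee^{\mathrm iuS}=\lim_{L\to\infty}\Big(\int_0^L\big(e^{\mathrm ius^{-\xi}}-1\big)ds-\mathrm iu\,c(L)\Big).$$
With $x=s^{-\xi}$, this is the standard Lévy–Khintchine integral for the stable law (1).

The variable $S$ is a limit in probability of functions of finitely many $E_j$. Replacing finitely many $E_j$ by $1$ changes $B_n$ by $o_P(1)$. Therefore
$$(B_n,S)\Rightarrow(B,S),\quad\text{with $B$ and $S$ independent.}\tag{12}$$

We claim that
$$\frac1b\Big(\sum_{s_j\le k/2}q(s_j)-\int_1^{k/2}q\Big)\to S+c(1)\quad\text{in probability.}\tag{13}$$
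If $k/2$ is replaced by a fixed $L$, the left side tends almost surely to $S_L+c(1)$. The remainder is $\Delta(L,k/2]/b$. By (7), its second moment is at most $\int_L^{k/2}(q/b)^2$, which tends to $\int_L^\infty s^{-2\xi}ds$. Letting $L\to\infty$ proves (13).

**Case (b).** Here $\int_0^1q/b\to c(1)$, so (13) says that $\Delta(0,k/2]/b\to S$ in probability. Multiply (10), with $\delta=1/2$, by $\lambda=a\sqrt k/b\to0$. The first term tends to $S$, the second and fourth vanish, and the third vanishes by (H3). Together with (5), this gives
$$\lambda\int_0^tZ_n=S+o_P(1),\qquad \lambda Z_n(t)=o_P(1).$$
By (9) and (6), $V_i=\mu(t)+S/t+o_P(1)$. Apply (12) and the Lemma. ∎

**Case (c).** Here $\int_1^{k/2}q/b\to-c(1)$ and $ak=o(b)$. By (4), (8) and (13),
$$N_iM_i=\sum_{s_j\le k/2}q(s_j)+O_P(ak)=b\,(S+o_P(1)).$$
So $V_i=S/t+o_P(1)$, where $S=\sum_jG_j^{-\xi}>0$. For $2\le i<\varepsilon k$,
$$V_i\ge\frac{X_{(1)}-X_{(2)}}{\varepsilon b}\to\frac{G_1^{-\xi}-G_2^{-\xi}}\varepsilon\quad\text{almost surely.}$$
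This verifies (2). Apply (12) and the Lemma. ∎

### 3.6 Case (d)

Put $h=k^{-1/4}$. For $0<t\le1/2$, monotonicity puts $ht\,q(kt)/a$ between the integrals of $q(k\,\cdot)/a$ over $[t,t+ht]$ and $[t-ht,t]$. By (11), both integrals are $h+O(h^2)$. Using (3) for $1/2\le t\le2$, we obtain
$$q(s)=(1+O(h))\,ka/s\quad\text{uniformly for }0<s\le2k.$$
Hence $\int_1^kq/b=\log k+o(1)$. The condition $ka/b\to1$, assumed in [3], also follows.

The remaining estimates hold almost surely, uniformly over $2\le i\le k$, with random constants. The law of the iterated logarithm implies $\log(G_j/j)=O(j^{-1/4})$. Thus $X_{(j)}=(1+O(h))\,ka/G_j$ for all $j\le k$, and
$$\frac{N_iM_i}{ka}=\log i+r_i+o(1),\qquad r_i:=\sum_{j\le i}\frac1{G_j}-\log i-\frac i{G_i}.$$
By the definition of $S$ in Section 3.5, $r_i\to S-1$.

For $j=N_i+1\ge2$ we have $X_{(j)}=X_{(i)}$. So $\log(G_i/G_j)=O(h)$, and hence $\log(i/j)=O(j^{-1/4})$. It follows that $i/j$ is bounded and $i/N_i=1+O(i^{-1/4})$. Therefore
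$$tV_i=\log t+r_i+O(i^{-1/4}\log i)+o(1).$$
For $t\ge\varepsilon$ this gives $V_i=V(t)+o(1)$. For $t<\varepsilon$ it gives $tV_i\le\log\varepsilon+O(1)$, which verifies (2). Apply (12) and the Lemma. This completes the proof of the theorem. ∎

## 4. Two complements

Neither is needed for the proof above.

### 4.1 The term −Z(t) cannot be omitted

The proof of Theorem 4.3 in [3] centres by $\int_{X_{(i)}/X_{(k)}}^\infty x^{-1/\xi}dx$ and then treats the lower limit as $t^{-\xi}$. This loses the term $-Z(t)$. We check that the omission changes the law of the limit set.

For fixed $t$ and $s\le t$, write $B(s)=(s/t)B(t)+\sqrt t\,\tilde B(s/t)$, where $\tilde B$ is a bridge independent of $B(t)$. Then
$$\frac1t\int_0^tZ=\frac{Z(t)}{1-\xi}+t^{-1/2-\xi}R,\qquad R=\xi\int_0^1u^{-1-\xi}\tilde B(u)\,du.$$
The ordinate at $t$ therefore has variance
$$t^{-1-2\xi}\big(\operatorname{Var}R+\kappa^2\xi^2(1-t)\big),$$
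with $\kappa=\xi/(1-\xi)$ in (a) and $\kappa=1/(1-\xi)$ in [3]. Both variances are largest at $t=\varepsilon$, where they differ.

A continuous Gaussian process on a compact interval, with largest variance $\sigma^2$, satisfies $\log P(\max>x)\sim-x^2/(2\sigma^2)$ as $x\to\infty$ [10, Section 2.1]. So the maximal heights of the two sets have different laws. The printed statement thus fails even for the exact Pareto distribution, which satisfies (H1) and (H2).

### 4.2 The case ξ = 1/2

This case is left open in [3, Remark 4.8]. Asymptotic normality of the underlying extreme sum is known [2]. Our reduction gives the limit of the plot.

**Proposition.** Let $\xi=1/2$ and assume (H1) and (H2). The conclusion of case (b) holds with
$$V_i=\mu(t)+\sqrt{\frac k{\log k}}\Big(\frac{M_i}{X_{(k)}}-\mu(t)\Big),\qquad V(t)=\mu(t)+\frac{\mathcal N}t,$$
where $\mathcal N$ is standard normal and independent of $B$.

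*Proof.* By (6) and (9)–(11), it suffices to show that $\Delta(0,k/2]/(a\sqrt{k\log k})$ and $B_n$ converge jointly to $\mathcal N$ and $B$. By (11), replacing $q(s)$ by $a\sqrt{k/s}$ changes $\Delta(0,k/2]/(a\sqrt k)$ by $o(1)$ in $L^1$. So we may study the centred sum of the $s_j^{-1/2}$ over $(0,k/2]$.

Put $r=\lceil k/\log k\rceil$. The interval $(0,1]$ contributes $O_P(1)$. The interval $(r,k/2]$ contributes variance at most $\log\log k$. The interval $(1,r]$ contributes a sum of $n$ centred i.i.d. terms bounded by $1$, with total variance $\log r-O(r/n)\sim\log k$. Lindeberg's theorem gives the normal limit.

With probability tending to one, this last sum is determined by $s_1,\dots,s_{2r}$. These points are independent of the ratios
$$\rho_i=\frac{s_i-s_{2r}}{s_k-s_{2r}}=\frac{G_i-G_{2r}}{G_k-G_{2r}},\qquad 2r<i\le k.$$
Since $r=o(k)$ and $G_{2r}-2r=o_P(\sqrt k)$,
$$B_n(t)=\sqrt k\Big(\frac{i-2r}{k-2r}-\rho_i\Big)+o_P(1).$$
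This proves the joint convergence and the independence. ∎
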